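\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\title[Maximal tame subsets of spheres]{On maximal subsets of spheres whose $m$-point subsets lie in open hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bieri, Kropholler and Owens conjectured that an $n$-tame subset of $S^{n-1}$ which is closed, or is open with finitely many components, lies in a maximal open $n$-tame set with finitely many components. They proved this for $n\le3$. We prove it for all $n$. For $m$-tame subsets of $S^{n-1}$, $m\ge2$, we show that the closed case always holds, with a rational polyhedral maximal set, and that the open case holds precisely when $m\ge n$.
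\end{abstract}

\maketitle

\tableofcontents

\section{Statement of results; the maxtame conjecture}

Throughout, $m,n\ge2$ are integers and $S^{n-1}\subset\R^n$ is the unit sphere. A finite set of vectors is \emph{balanced} when the origin lies in its convex hull. A set $U\subseteq S^{n-1}$ is \emph{$m$-tame} when it has no balanced subset of $m$ or fewer points, that is, when any $m$ of its points lie in a common open hemisphere. This condition comes from work of Bieri and Groves on finiteness properties of metabelian groups \cite{BG82,BG84}, where it is imposed on certain closed rational polyhedra. Bieri, Kropholler and Owens \cite{BKO} studied it as a matter of pure geometry and introduced the notion of maxtame set.

\begin{definition}
A \emph{maximal} (respectively \emph{maximal open}) $m$-tame set is one which is maximal under inclusion among all (respectively all open) $m$-tame subsets of $S^{n-1}$. A \emph{maxtame} set is a maximal open $n$-tame subset of $S^{n-1}$ with finitely many connected components.

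A subset of $S^{n-1}$ is \emph{polyhedral} if membership of it depends only on the signs ($+$, $0$ or $-$) of finitely many linear forms. The least number of forms needed is its \emph{complexity}. It is \emph{rational} if the forms can be chosen with rational coefficients.
\end{definition}

The number of components of a polyhedral set is bounded in terms of its complexity. Conversely, maxtame sets are polyhedral by \cite[Theorem A]{BKO}. Zorn's lemma places every open tame set in a maximal open one, but gives no control over the number of components. This is the point of the following, which is Conjecture B of \cite{BKO}.

\begin{conjecture}[Bieri--Kropholler--Owens]
If an $n$-tame subset of $S^{n-1}$ is closed, or is open and has finitely many components, then some maxtame set contains it.
\end{conjecture}

The conjecture is proved for $n\le3$ in \cite[Theorem B]{BKO}. For general $n$ that theorem supplies only a \emph{weakly maxtame} enlargement, one which cannot be enlarged further without increasing its number of components. We know of no later progress. Our first theorem needs no relation between $m$ and $n$.

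\begin{theorema}
Let $U\subseteq S^{n-1}$ be $m$-tame.
\begin{enumerate}
\item[(i)] If $U$ is polyhedral then it lies in a polyhedral maximal $m$-tame set.
\item[(ii)] If $U$ is open and polyhedral then it lies in a polyhedral maximal open $m$-tame set.
\item[(iii)] If $U$ is closed then it lies in a rational polyhedral maximal open $m$-tame set.
\end{enumerate}
In (i) and (ii) the larger set can be chosen with complexity bounded in terms of $m$, $n$ and the complexity of $U$, and it can be chosen rational if $U$ is rational.
\end{theorema}

For $m\ge n$ it is enough to have finitely many components, and the set need be neither open nor closed.

\begin{theoremb}
Let $m\ge n$ and let $U$ be any $m$-tame subset of $S^{n-1}$ with $N<\infty$ components. Then $U$ lies in a polyhedral maximal $m$-tame set. If $U$ is open then it also lies in a polyhedral maximal open $m$-tame set. In both cases the complexity can be bounded in terms of $m$, $n$ and $N$.
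\end{theoremb}

Putting $m=n$ in Theorems A(iii) and B gives the

\begin{corollary}
The Bieri--Kropholler--Owens conjecture is true for every $n$.
\end{corollary}

Our last theorem shows that the range $m\ge n$ in Theorem B is exact, and that a maxtame enlargement may need many more components than the original set.

\begin{theoremc}
Let $n\ge3$.
\begin{itemize}
\item[\textbf{C1}] If $2\le m<n$ then there is an open $m$-tame $U\subset S^{n-1}$ with finitely many components such that every maximal open $m$-tame set containing $U$ has infinitely many components.
\item[\textbf{C2}] If $k\ge3$ is odd then there is an open $n$-tame $U\subset S^{n-1}$ with $2k+n-3$ components such that every maxtame set containing $U$ has more than $\binom k4$ components.
\end{itemize}
\end{theoremc}

The set in C1 lies in no polyhedral $m$-tame set at all, as one sees by applying Theorem A(ii) to the interior of such a set. Thus both assertions of Theorem B fail whenever $m<n$. By C2, for $m=n\ge3$ the number of components needed in the open case of Theorem B grows at least like $N^4$. The upper bound given by our proof is far larger, and we have not determined the true rate of growth.

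\section{Embedding tame sets into polyhedral tame sets}

The purpose of this section is to reduce Theorems A(iii) and B to statements about polyhedral sets. We identify a subset of $S^{n-1}$ with the cone of its positive multiples in $\R^n\setminus\{0\}$. Such a set $C$ is \emph{convex} if $C+C\subseteq C$. In particular, a non-empty sum of elements of a convex set is never zero.

\begin{notation}
For $U\subseteq S^{n-1}$ and $k\ge0$ we put
\[U[k]:=\{u_1+\dots+u_j;\ 1\le j\le k,\ u_i\in U\},\]
so that $U[0]=\emptyset$. For $k$-tame $U$ this is the $k$-hull of \cite{BKO}.
\end{notation}

Thus $U$ is $m$-tame if and only if $0\notin U[m]$. Moreover
\begin{equation}\label{avoid}
W\cap-U[k]=\emptyset\quad\text{whenever $W\supseteq U$ is $m$-tame and $k\le m-1$.}
\end{equation}
We first record some standard facts.

\begin{lemma}\label{cells}
Let $U\subseteq S^{n-1}$ be polyhedral. Then
\begin{enumerate}
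\item[(i)] $U$ is a finite union of convex polyhedral sets;
\item[(ii)] the interior of $U$ is a finite union of open convex polyhedral sets; and
\item[(iii)] $U[k]\setminus\{0\}$ is polyhedral.
\end{enumerate}
The number and complexity of the sets obtained are bounded in terms of $k$, $n$ and the complexity of $U$. If $U$ is rational then they can be chosen rational.
\end{lemma}
\begin{proof}
Take finitely many forms defining $U$, together with the coordinate forms. Their signs partition $\R^n\setminus\{0\}$ into convex \emph{cells}, and $U$ is a union of cells. This gives (i).

For a cell $F$, let $F^*$ be the set on which each of our forms that is non-zero on $F$ has the same sign as on $F$. It is open, convex and polyhedral, and it contains $F$. If $x\in F$ and $y\in F^*$ then $x+ty$ lies in the cell of $y$ for all $t>0$. Hence $F^*\subseteq U$ as soon as $F$ contains an interior point of $U$, and (ii) follows.

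Finally, $U[k]$ is a finite union of sums $F_1+\dots+F_j$ of cells. Each sum is a projection of the solution set of a system of homogeneous linear equations and strict inequalities. Fourier--Motzkin elimination describes the projection by another such system, of size bounded in terms of the size of the first and with coefficients in the same field.
\end{proof}

The next lemma is a slight sharpening of an observation in \cite[\S2]{BKO}.

\begin{lemma}\label{closed}
Every closed $m$-tame set $U$ lies in an open rational polyhedral $m$-tame set.
\end{lemma}
\begin{proof}
The convex combinations of $m$ unit vectors of $U$ form a compact set missing the origin, so they all have length at least some $\epsilon>0$. The unit vectors at distance less than $\epsilon$ from a unit vector of $U$ therefore form an open $m$-tame set. Each point of $U$ has an open rational polyhedral neighbourhood inside this set, and finitely many of these neighbourhoods cover $U$.
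\end{proof}

For sets which are neither open nor closed, we replace hemispheres by the semispaces of Hammer and Klee \cite{Hammer,Klee}.

\begin{lemma}\label{semispace}
Suppose that the convex hull of $X\subseteq S^{n-1}$ misses the origin. Then $X$ lies in a convex polyhedral set $K$ of complexity at most $n$. If $X$ is open then $K$ can be taken to be an open hemisphere.
\end{lemma}
\begin{proof}
By the separation theorem some non-zero form $f_1$ is non-negative on $X$. Likewise some form $f_2$, not identically zero on $\ker f_1$, is non-negative on $X\cap\ker f_1$. Continuing inside $\ker f_1\cap\ker f_2$, and so on, we obtain a basis $f_1,\dots,f_n$ of the dual space. Let $K$ consist of those $x\ne0$ for which the first non-zero $f_i(x)$ is positive. If $X$ is open then $f_1>0$ on $X$, and we use this hemisphere instead.
\end{proof}

For open sets and $m=n$, the following is contained in the proof of \cite[Theorem A]{BKO}. Our argument is a variant of the deformation of simplices used in \cite[\S3]{BKO}.

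\begin{lemma}\label{components}
Let $m\ge n$ and let $U\subseteq S^{n-1}$ be $m$-tame with components $U_1,\dots,U_N$. Then $U$ lies in a polyhedral $m$-tame set of complexity at most $nN^m$, which can be chosen open if $U$ is open.
\end{lemma}
\begin{proof}
Let $B\subseteq U^{n+1}$ consist of the tuples whose entries form a balanced set. It is closed in $U^{n+1}$. No $n$ entries of a member of $B$ are balanced, so by Carath\'eodory's theorem the entries are the vertices of an $n$-simplex with the origin in its interior. Hence $B$ is also open in $U^{n+1}$, and so it is a union of products of components of $U$.

Choose base points $u_i\in U_i$. Let $I$ be a non-empty set of at most $m$ indices and put $U_I:=\bigcup_{i\in I}U_i$. If the convex hull of $U_I$ contained the origin then, by Carath\'eodory's theorem again, some member of $B$ would have all its entries in $U_I$. Replacing each entry by the base point of its component would give a member of $B$ with at most $m$ distinct entries, contrary to tameness. So Lemma \ref{semispace} provides a convex polyhedral $K_I\supseteq U_I$, open if $U$ is open.

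The set $\bigcup_i\bigcap_{I\ni i}K_I$ contains $U$. Any $m$ of its points lie in a single $K_I$, so it is $m$-tame. There are at most $N^m$ sets $I$, which gives the bound.
\end{proof}

\section{Polyhedral maximal enlargements}

The proof for $n=3$ in \cite[\S4]{BKO} divides the set of addable points into convex pieces and visits these in turn. The difficulty in higher dimensions is that additions to one piece break up the others, and the resulting fragments need not be addable all at once. We keep from that proof the plan of visiting convex pieces in turn and the device of merging points which lie in one convex set. The new ingredient is a recursion on the fragments. It terminates because of the next lemma, which says that once a convex set avoids $-U[k]$, additions made inside it cannot change its intersection with $-U[k+1]$.

\begin{lemma}[The Key Lemma]\label{key}
Let $k\ge0$, let $C$ be convex and suppose that $C\cap-U[k]=\emptyset$. If $U\subseteq V\subseteq U\cup C$ then
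\[C\cap-V[k+1]=C\cap-U[k+1].\]
\end{lemma}
\begin{proof}
Suppose that $c+v_1+\dots+v_j=0$ with $c\in C$, $v_i\in V$ and $j\le k+1$. It suffices to show that every $v_i$ belongs to $U$. If not, add to $c$ all those $v_i$ which are not in $U$. They lie in $C$, so the result is an element $c'$ of $C$. At most $k$ of the $v_i$ remain, all in $U$, and at least one remains because $c'\ne0$. Thus $c'\in C\cap-U[k]$, a contradiction.
\end{proof}

\begin{proposition}\label{fill}
Let $0\le k\le m-1$. Let $U$ be polyhedral and $m$-tame, and let $C$ be a convex polyhedral set with $C\cap-U[k]=\emptyset$. Then there is a polyhedral $m$-tame set $V$ such that
\begin{enumerate}
\item[(a)] $U\subseteq V\subseteq U\cup C$; and
\item[(b)] $W\cap C\subseteq V$ for every $m$-tame set $W\supseteq V$.
\end{enumerate}
The same holds with $U$, $C$, $V$ and $W$ all required to be open. In either version the complexity of $V$ is bounded in terms of $m$, $n$ and the complexities of $U$ and $C$, and $V$ can be chosen rational if $U$ and $C$ are rational.
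\end{proposition}

Note that $W$ is not assumed to be polyhedral.

\begin{proof}
We prove both versions by downward induction on $k$, for all $U$ and $C$ simultaneously.

If $k=m-1$, take $V:=U\cup C$. Only tameness needs checking. A vanishing sum of at most $m$ elements of $V$ must have a term in $C$, since $U$ is $m$-tame. Its terms in $C$ add up to some $c\in C$. As $c\neq0$, there remain between $1$ and $m-1$ terms, all in $U$. So $c\in-U[m-1]$, contrary to hypothesis.

Now let $k\le m-2$. By Lemma \ref{cells} the set
\[D:=C\setminus(-U[k+1])\]
is polyhedral and is a union of convex polyhedral sets $C_1,\dots,C_\ell$. In the open version we instead choose open convex polyhedral sets $C_1,\dots,C_\ell$ whose union is the interior of $D$. This list is now fixed.

We construct polyhedral $m$-tame sets
\[U=V_0\subseteq V_1\subseteq\dots\subseteq V_\ell\subseteq U\cup C,\]
all of them open in the open version. Suppose that $V_{i-1}$ has been found. The Key Lemma gives
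\[C_i\cap-V_{i-1}[k+1]=C_i\cap-U[k+1]=\emptyset.\]
So the inductive hypothesis applies to $V_{i-1}$ and $C_i$, and we let $V_i\subseteq V_{i-1}\cup C_i$ be the set which it provides.

Put $V:=V_\ell$. Then (a) holds. Let $W\supseteq V$ be $m$-tame. Since $k+1\le m-1$, it follows from \eqref{avoid} that $W\cap C\subseteq D$. In the open version $W\cap C$ is open and so lies in the interior of $D$. In either case $W\cap C$ is covered by the $C_i$. For each $i$ we have $W\supseteq V_i$, and therefore $W\cap C_i\subseteq V_i\subseteq V$. This proves (b).

Lemma \ref{cells} bounds $\ell$ and the complexities of the $C_i$, so $\ell$ applications of the inductive bound control the complexity of $V$. Every step preserves rationality.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H_1,\dots,H_{2n}$ be the open hemispheres on which a coordinate is positive or negative. They are convex and rational, and they cover $S^{n-1}$. For $k=0$ the disjointness hypothesis of Proposition \ref{fill} is vacuous. So we may put $M_0:=U$ and obtain $M_i$ by applying the proposition to $M_{i-1}$ and $H_i$. If $W\supseteq M_{2n}$ is $m$-tame then $W\cap H_i\subseteq M_i$ for each $i$, and hence $W=M_{2n}$. This proves (i), and the open version of the proposition proves (ii) in the same way. The statements on complexity and rationality follow from those in the proposition. Part (iii) follows from (ii) and Lemma \ref{closed}.
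\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem A(i) or A(ii) to the set given by Lemma \ref{components}.
\end{proof}

\section{A suspension construction for open tame sets}

For Theorem C we need a way to raise $m$ and $n$ together while keeping control of all maximal enlargements. The construction below extends the pattern of Family A in \cite[\S4]{BKO}, whose members consist of one polygon and an odd number of triangles.

\begin{notation}
Fix a bounded open convex neighbourhood $P$ of the origin in $\R^d$. For open $W\subseteq S^{d-1}$ define cones in $\R^d\times\R$ by
\[W^\uparrow:=\{(x,t);\ t>0,\ x-t\overline P\subseteq W\},\qquad L:=\{-(tp,t);\ t>0,\ p\in P\},\]
and put $\Sigma W:=W^\uparrow\cup L\subseteq S^d$.
\end{notation}

\begin{lemma}\label{suspend}
If $W$ is open and $m$-tame then $\Sigma W$ is open and $(m+1)$-tame. Its components are $L$ together with one for each component of $W$.
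\end{lemma}
\begin{proof}
The set $L$ is open and convex, and $W^\uparrow$ is open because $\overline P$ is compact. The projection $(x,t)\mapsto x$ is an open map of $W^\uparrow$ onto $W$ whose fibres are intervals, so it induces a bijection on components.

A vanishing sum of at most $m+1$ elements of $\Sigma W$ must involve both $L$ and $W^\uparrow$. Its terms in $L$ add up to some $-(tp,t)\in L$. The other terms $(x_i,t_i)$, at most $m$ in number, then satisfy $\sum(x_i-t_ip)=0$. This is impossible because each $x_i-t_ip$ belongs to $W$.
\end{proof}

\begin{definition}
A non-zero linear form $f$ is \emph{$m$-tight} for $W$ if there are non-zero vectors $w_1,\dots,w_j\in\ker f$ with sum zero, where $2\le j\le m$, such that $W$ contains all points near these vectors at which $f>0$. We call $W$ \emph{$m$-braced} if it is open and $m$-tame and has $m$-tight forms $f_1,\dots,f_r$ for which
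\[P:=\{y\in\R^d;\ f_i(y)<1\text{ for all }i\}\]
is bounded. In that case $\Sigma$ is always formed with such a $P$.
\end{definition}

\begin{lemma}\label{braced}
Let $W$ be $m$-braced. Then
\begin{enumerate}
\item[(i)] $\Sigma W$ is $(m+1)$-braced; and
\item[(ii)] every maximal open $(m+1)$-tame set $M\supseteq\Sigma W$ has the form $\Sigma W'$, with the same $P$, for some maximal open $m$-tame set $W'\supseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that none of the $f_i$ is redundant in the definition of $P$. Put $g_0(x,t):=t$ and $g_i(x,t):=f_i(x)-t$ for $1\le i\le r$. Then $L$ is the set where $g_0<0$ and $g_1,\dots,g_r>0$.

Let $w_1,\dots,w_j$ witness the tightness of $f_i$. Given $y\in\R^d$ and $R>0$, put $z_s:=(y+Rw_s,1)$. Then
\[z_1+\dots+z_j=j(y,1),\qquad g_i(z_s)=f_i(y)-1.\]
If $R$ is large then $W^\uparrow$ contains every point $(x,t)$ near $z_s$ at which $g_i>0$. Indeed, for all $p\in\overline P$ the vector $(x-tp)/R$ is then near $w_s$, and $f_i(x-tp)\ge g_i(x,t)>0$. Taking $i$ with $f_i(y)>1$, we deduce that
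\begin{equation}\label{cover}
(y,1)\in W^\uparrow[m]\quad\text{for all }y\notin\overline P.
\end{equation}

(i) Given $i\ge1$, choose $y$ with $f_i(y)=1$ and $f_l(y)<1$ for $l\ne i$. Near $-j(y,1)$ the set $L$ is defined by $g_i>0$ alone. So $z_1,\dots,z_j,-j(y,1)$ show that $g_i$ is $(m+1)$-tight for $\Sigma W$.

Next take $w\in W$ so long that $-w\notin\overline P$. Projecting \eqref{cover} to $\R^d$ gives $-w\in W[m]$, so some $m+1$ or fewer vectors of $W$ have sum zero. Regarded as vectors in $\ker g_0$, they show that $g_0$ is $(m+1)$-tight for $\Sigma W$. Finally the set where $g_0,\dots,g_r<1$ is bounded, since on it $x\in2P$ and $f_1(x)-1<t<1$.

(ii) By \eqref{avoid} and \eqref{cover}, $M$ contains no point $-(y,1)$ with $y\notin\overline P$. As $M$ is open and $P$ is bounded and convex, the part of $M$ where $t\le0$ is exactly $L$. Consider the open cone
\[W_0:=\{x-tp;\ (x,t)\in M,\ t>0,\ p\in P\}\supseteq W.\]
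Suppose that $\sum(x_i-t_ip_i)=0$ is a vanishing sum of at most $m$ of its elements. Then the vectors $(x_i,t_i)\in M$ and the single vector $-\sum(t_ip_i,t_i)\in L$ have sum zero, contrary to the tameness of $M$. So $W_0$ is an open $m$-tame subset of $S^{d-1}$, and by Zorn's lemma it lies in a maximal open $m$-tame set $W'$.

If $(x,t)\in M$ and $t>0$ then $(x,t')\in M$ for some $t'>t$, and so $x-t\overline P\subseteq x-t'P\subseteq W'$. Thus $M\subseteq\Sigma W'$. Equality follows from Lemma \ref{suspend} and the maximality of $M$.
\end{proof}

\section{Open $m$-tame sets which force infinitely many components}

Here we prove Theorem C1. The starting point is a simple relative of the lakes of Wada \cite{Yoneyama}.

\begin{lemma}\label{lakes}
For $q\ge2$ there are disjoint connected open sets $A,A'\subset\R^q$ and infinitely many pairwise disjoint non-empty bounded open sets $\Lambda_j$ with $\partial\Lambda_j\subseteq\overline A\cap\overline{A'}$.
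\end{lemma}
\begin{proof}
Write points as $(x,y)\in\R\times\R^{q-1}$. Let $h(x)$ be the distance from $x$ to $(-\infty,0]\cup\{\frac12,\frac13,\dots\}\cup[1,\infty)$, and put $s:=|y|-h(x)$. The sets
\begin{align*}
A&:=\{x<0\}\cup\{x<1,\ s>0,\ \sin(1/s)>0\},\\
A'&:=\{x>1\}\cup\{x>0,\ s>0,\ \sin(1/s)<0\}
\end{align*}
are open and disjoint. They are connected, as one sees by varying $x$ while keeping $s$ and $y/|y|$ fixed. For $j\ge2$ let $\Lambda_j:=\{\frac1{j+1}<x<\frac1j,\ s<0\}$. At a boundary point of $\Lambda_j$ we have $0<x<1$ and $s=0$, so arbitrarily small increases in $|y|$ lead into both $A$ and $A'$.
\end{proof}

\begin{proof}[Proof of Theorem C1]
Put $d:=n-m+2\ge3$, and let $f_1,\dots,f_{2d}$ be the coordinate forms on $\R^d$ and their negatives. Choose unit vectors $w_0,\dots,w_{2d}$, with $w_i\in\ker f_i$ for $i\ge1$, so that the points $\pm w_i$ are all distinct. Choose open caps $B_i$ centred at the $w_i$ so that the sets $\pm B_i$ are pairwise disjoint. Identify $B_0$ homeomorphically with $\R^{d-1}$, place the sets of Lemma \ref{lakes} in it, and put
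\[W:=A\cup(-A')\cup\bigcup_{i=1}^{2d}\{x\in B_i\cup-B_i;\ f_i(x)>0\}.\]
This open set has finitely many components, and it is $2$-tame because $W\cap-W=\emptyset$. The pair $w_i,-w_i$ shows that $f_i$ is $2$-tight, so $W$ is $2$-braced.

Let $M\supseteq W$ be a maximal open $2$-tame set. Then $M\cup-M$ is dense, since otherwise a small cap could be added to $M$. So it meets every $\Lambda_j$. On the other hand $M$ misses $\overline{A'}$ and $-M$ misses $\overline A$, so $M\cup-M$ misses every $\partial\Lambda_j$. Hence $M\cup-M$ has infinitely many components, and therefore so does $M$.

Let $U\subset S^{n-1}$ be the result of suspending $W$ a total of $m-2$ times. By Lemmas \ref{suspend} and \ref{braced} it has the required properties.
\end{proof}

\section{Proof that the number of components can grow quartically}

By Lemmas \ref{suspend} and \ref{braced}, Theorem C2 follows from the next proposition on suspending $n-3$ times. We shall use the fact that, for odd $k$, the diagonals of a regular $k$-gon cut it into $\binom k4+\binom{k-1}2$ regions; see \cite[Theorem 2]{PR}.

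\begin{proposition}
For odd $k\ge3$ there is a $3$-braced set $U\subset S^2$ with $2k$ components such that every maximal open $3$-tame set containing $U$ has more than $\binom k4$ components.
\end{proposition}
\begin{proof}
We describe cones in the half-space $z>0$ of $\R^3$ by their traces on the plane $E$ given by $z=1$. Let $\alpha>0$ be small and put $\beta:=2\pi/k-\alpha$. Inscribe in the unit circle of $E$ an open convex $2k$-gon $\Pi$ with consecutive closed edges $e_j$, $j\in\Z/2k$, where the odd edges subtend the angle $\alpha$ at the centre and the even edges subtend $\beta$. Let $\ell_j$ be the linear form which vanishes on $e_j$ and equals $1$ at $(0,0,1)$. By rotational symmetry,
\begin{equation}\label{sums}
\sum_{j\text{ even}}\ell_j=\sum_{j\text{ odd}}\ell_j=kz.
\end{equation}
Let $T_j$ be the cone on which $\ell_j<0$ and $\ell_i>0$ for all $i\ne j$. By \eqref{sums} it lies in $z>0$. Its trace is the open isosceles triangle, with base angles $\pi/k$, bounded by $e_j$ and the prolongations of $e_{j\pm1}$. Put
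\[U:=\bigcup_j(-1)^jT_j,\qquad G:=\Pi\setminus\bigcup_{a,b\text{ odd}}\overline{T_a+T_b},\qquad Z:=\overline{-U[2]},\]
with closures taken in $S^2$. Then $U$ has $2k$ components. (Compare Family B of \cite[\S4]{BKO}, whose members also consist of an even number of triangles.)

\smallskip
\emph{Step 1: $U\cup G$ is $3$-tame.} The sign of $\ell_c$ shows that a vector of $T_c$ is never a sum of vectors from $\Pi$ and the other $T_i$. Consider a vanishing sum of at most three elements of $U\cup G$. It has terms on both sides of $z=0$, and the observation just made rules out its having exactly one term with $z<0$. So it has two such terms, and the third lies in $T_a+T_b$ with $a,b$ odd. But then the third term is neither in $G$ nor, by the same observation, in $T_c$ for any even $c$. This is a contradiction.

\smallskip
\emph{Step 2: $U$ is $3$-braced.} The line through $e_j$ contains a side of each of $T_{j-1},T_j,T_{j+1}$. The midpoints $v_-,v,v_+$ of these sides satisfy $2v=v_-+v_+$. The three vectors $(-1)^j2v$ and $(-1)^{j+1}v_\pm$ show that $f_j:=(-1)^{j+1}\ell_j$ is $3$-tight for $U$. The $f_j$ span the dual space and have sum zero by \eqref{sums}, so the set where they are all less than $1$ is bounded.

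\smallskip
\emph{Step 3: $U\cup G\cup Z$ is dense.} Let $y\in E$ be a point at which no $\ell_j$ vanishes. We show that both $y$ and $-y$ lie in $U\cup G\cup Z$, using the fact that $(-1)^je_j\subseteq\overline U$.

Suppose first that $y\in\Pi$. Then $y\in G\cup Z$ by definition. If some chord of $\Pi$ through $y$ has both ends on even edges, then $-y\in Z$. Otherwise projection of $\partial\Pi$ through $y$ carries each even edge $e_i$ into a single odd edge $e_j$. Since $e_i$ subtends an angle of at least $\beta/2$ at $y$, so does $e_j$. For small $\alpha$, no point sees two different odd edges under so large an angle, so $j$ does not depend on $i$. Taking $i=j+1$, we find that the common vertex of $e_j$ and $e_{j+1}$ is projected into $e_j$. This forces $y\in e_j$, which is absurd.

Suppose next that $y\notin\overline\Pi$. The edges $e_i$ visible from $y$, namely those with $\ell_i(y)<0$, are consecutive. If there is only one then $y\in T_i$, so one of $\pm y$ lies in $U$ and the other in $-U\subseteq Z$. Otherwise edges of both parities are visible. Let $e_i$ be any visible edge. For $v$ in the relative interior of $e_i$, let $v'$ be the point at which the ray from $y$ through $v$ leaves $\overline\Pi$. Then $v'\notin e_i$ and
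\begin{equation}\label{ray}
v=\lambda y+(1-\lambda)v'\quad\text{with }0<\lambda<1.
\end{equation}
We claim that for some $v$ the point $v'$ lies on an edge of parity opposite to $i$. If not then, by continuity, $v'$ stays on one edge $e_j\ne e_i$ of the same parity. Being disjoint chords of a circle of equal length, $e_i$ and $e_j$ are the legs of an isosceles trapezium. So there is an affine function $h$ on $E$ with $h(e_i)=h(e_j)=[0,1]$. Disjointness also keeps $\lambda$ bounded away from $0$. Letting $h(v)\to0$ in \eqref{ray} now gives $h(y)\le0$, while letting $h(v)\to1$ gives $h(y)\ge1$. This contradiction proves the claim.

For $v$ as in the claim, \eqref{ray} shows that $(-1)^iy\in\overline U+\overline U$, and so $(-1)^{i+1}y\in Z$. Since both parities of $i$ occur, both $y$ and $-y$ lie in $Z$.

\smallskip
\emph{Step 4: counting components.} Let $M\supseteq U$ be a maximal open $3$-tame set. It misses $Z$ by \eqref{avoid}. So by Step 3, $U\cup G$ is a dense open subset of the open set $M\cup G$. For $j=2,3$, each coordinate projection from the space of solutions of $x_1+\dots+x_j=0$ to $\R^3$ is an open map. A solution with all $x_i\in M\cup G$ could therefore be perturbed to one with all $x_i\in U\cup G$, contrary to Step 1. Hence $M\cup G$ is $3$-tame, and $G\subseteq M$ by maximality.

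The midpoints of the odd edges are the vertices of a regular $k$-gon, whose sides and diagonals lie in $Z$. As $\alpha\to0$ the diameters of the odd triangles tend to zero, so the sets $T_a+T_b$ with $a,b$ odd lie in arbitrarily thin neighbourhoods of these sides and diagonals. Thus for small $\alpha$ each of the $\binom k4+\binom{k-1}2$ regions of the $k$-gon meets $G$, and so meets $M$. Since $M$ misses their boundaries, each of these regions contains a component of $M$.
\end{proof}

\end{document}
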